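\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\CS}{\operatorname{CS}}
\begin{document}
\title[Logarithmic invariants up to the Euclidean angle]{The volume conjecture for logarithmic invariants up to the Euclidean angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
J.~Murakami conjectured that the logarithmic invariants of a knot grow at the rate given by the volume of the hyperbolic cone manifold along the knot.
We prove this for all hyperbolic alternating knots with two twist regions, including all hyperbolic twist knots, at every cone angle below the Euclidean angle.
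From the Euclidean angle to $\pi$ the growth is subexponential.
We also show that the conjecture for general knots is false at the cone angle $\pi$.
\end{abstract}
\maketitle

\section*{Introduction}
The logarithmic invariants $\gamma_s^{(N)}(K)$, $1\le s\le N$, of a knot $K$ come from the center of the restricted quantum group of $sl_2$ at $\xi=e^{\pi i/N}$ \cite{MN}, \cite{M1}.
Up to sign, $\gamma_N^{(N)}(K)$ is Kashaev's invariant \cite{K}.
J.~Murakami expressed these invariants as derivatives of the colored Jones invariants $V_m(K)$ and extended Kashaev's volume conjecture to them.
Let $M_\alpha$ denote the cone manifold with underlying space $S^3$, singular set $K$ and cone angle $\alpha$.

\begin{conjecture}[{\cite[Conjecture 2]{M1}}]\label{conj}
Let $0\le\alpha\le\pi$ and $s_N/N\to1-\alpha/2\pi$. If $M_\alpha$ is hyperbolic, then
$$
\lim_{N\to\infty}\frac{2\pi\log\gamma^{(N)}_{s_N}(K)}{N}=\Vol(M_\alpha)+i\,\CS(M_\alpha).
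$$
\end{conjecture}

In this paper we treat the knots with Conway notation $C(a,b)$, where $a\ge b\ge2$ and $ab$ is even.
Up to mirror image, they are the hyperbolic knots which have an alternating diagram with two twist regions.
The knot $C(2,2)$ is the figure-eight knot, and the knots $C(a,2)$ are the hyperbolic twist knots.
Each of them has a \emph{Euclidean angle} $\alpha_K\in[2\pi/3,\pi)$: the cone manifold $M_\alpha$ is hyperbolic for $\alpha<\alpha_K$, Euclidean for $\alpha=\alpha_K$ and spherical for $\alpha_K<\alpha\le\pi$ \cite{P}.

\medskip\noindent{\bf Theorem} (in Theorem \ref{th:main}).
{\it Let $K=C(a,b)$, $0\le\alpha\le\pi$ and $s_N/N\to1-\alpha/2\pi$. Then
$$
\begin{aligned}
\lim_{N\to\infty}\frac{2\pi\log|\gamma^{(N)}_{s_N}(K)|}{N}&=\Vol(M_\alpha)&&\text{if }\ 0\le\alpha<\alpha_K,\\
\limsup_{N\to\infty}\frac{2\pi\log|\gamma^{(N)}_{s_N}(K)|}{N}&\le0&&\text{if }\ \alpha_K\le\alpha\le\pi.
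\end{aligned}
$$}

In particular, the logarithmic invariants determine the angle at which the hyperbolic structure degenerates.
Theorem \ref{th:main} gives the leading term of $\gamma_s^{(N)}(K)$ with its phase.
The phase varies with $\alpha$ as the Chern--Simons invariant does, but we do not identify the additive constant (Remark \ref{rem:cs}).
The same proof gives the leading term of $V_m(K)$ at $q=e^{\pi i/N}$ for non-integral $N>m$.

\begin{remark}
For every knot we have $\gamma^{(N)}_{N-s}=-\gamma^{(N)}_s$ (Proposition \ref{prop:sym}), so $\gamma^{(N)}_{N/2}=0$ for even $N$.
Hence Conjecture \ref{conj} fails for $s_N=\lfloor N/2\rfloor$ whenever $M_\pi$ is hyperbolic, for example for the knot $8_{18}$ \cite{MV}.
For $\alpha<\pi$ we do not settle the conjecture beyond the knots $C(a,b)$.
\end{remark}

In \cite{M1} the volume statement is proved for the figure-eight knot and $\alpha<\pi/3$, and the change of behavior at $\alpha_K=2\pi/3$ is observed numerically.
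Other invariants of the figure-eight knot were related to cone manifolds by H.~Murakami \cite{HM}, by Cho--Murakami \cite{CM} ($\alpha=2\pi/n$, $n\ge5$), by Wong--Yang \cite{WY} ($\alpha<1.2002\ldots$) and by Kakuta \cite{Ka} ($\alpha<1.7647\ldots$).
All these ranges stop short of the Euclidean angle.
The case $\alpha=0$ is Kashaev's conjecture. It is treated by Ohtsuki \cite{O} for $5_2$, by Chen--Zhu \cite{CZ} for an infinite family of twist knots, and by J.~Murakami \cite{M2} for double twist knots.
We do not use these results.

The difficulty at large angles is that $\Vol(M_\alpha)$ tends to $0$ while the terms of the state sum remain exponentially large.
No error of fixed exponential size can be allowed.
We cut the sum at the middle of its range, because on the vertical line through that point the summand has no exponential growth.
The lower half of the sum is then subexponential.
For the upper half we find paths of integration from the signs of derivatives on the boundaries of certain plane domains, so that different critical points never have to be compared.
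We identify the saddle point with the geometric representation by starting from the spherical structure at $\alpha=\pi$.

The state sum comes from the formulas of Habiro \cite{H} and Masbaum \cite{Ma}.
The passage from such sums to integrals of quantum dilogarithms goes back to \cite{K} and \cite{AH}.
Our description of the representations is a form of those in \cite{MPL} and \cite{T}.

In Sect.~1 we reduce the invariants to the upper half of the state sum.
In Sect.~2 we study the contribution of one twist region.
In Sect.~3 we introduce the potential function and relate its critical point to $M_\alpha$.
The main theorem is stated and proved in Sect.~4.

\section{Colored Jones invariants and logarithmic invariants}
\subsection{Notations}
Let $\{n\}=q^n-q^{-n}$ and $\{k\}!=\{1\}\cdots\{k\}$.
The invariant $V_m(K)$ corresponds to the $m$ dimensional representation, and its value on the unknot is $\{m\}/\{1\}$.
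Put
$$
P_k(x,q)=\prod_{j=-k}^k(xq^j-x^{-1}q^{-j}),\qquad\text{so that}\quad P_k(-x^{-1},q)=P_k(x,q).
$$
The number $N$ is a large real number, and it is an integer whenever $\gamma_s^{(N)}$ appears.
We put $\xi=e^{\pi i/N}$ and $\hbar=2\pi/N$.
A quantity is \emph{subexponential} if it is $O(e^{\delta N})$ for every $\delta>0$.

\subsection{Logarithmic invariants}
By Habiro's formula there are Laurent polynomials $a_k(q)$ such that $\{1\}V_m(K)=\sum_{k\ge0}a_k(q)P_k(q^m,q)$. Only the terms with $k<m$ are nonzero.
Put $\mathcal H(x,q)=\sum_{k<N}a_k(q)P_k(x,q)$.
For $k\ge N$ the polynomial $P_k(x,\xi)$ has a double zero at $x=\xi^s$. Hence \cite[Theorem 1]{M1} says that
\begin{equation}\label{eq:def}
\gamma_s^{(N)}(K)=\varepsilon_s\,(x\,\partial_x\mathcal H)(\xi^s,\xi),\qquad
\varepsilon_s=\begin{cases}1&(1\le s<N),\\ 1/2&(s=N).\end{cases}
\end{equation}

\begin{proposition}\label{prop:sym}
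For every knot, $\gamma^{(N)}_{N-s}=-\gamma^{(N)}_s$ for $1\le s<N$. Moreover, with $V_0=0$,
\begin{equation}\label{eq:diff}
\gamma_s^{(N)}=\varepsilon_s\,\frac{\xi}{N}\,\frac{d}{dq}\,\{1\}\big(V_s-V_{N-s}\big)\Big|_{q=\xi}\qquad(1\le s\le N).
\end{equation}
\end{proposition}
\begin{proof}
Let $X$ and $Y$ be the values of $x\partial_x\mathcal H$ and $q\partial_q\mathcal H$ at $(\xi^s,\xi)$.
Since $\mathcal H(-x^{-1},q)=\mathcal H(x,q)$, their values at $(\xi^{N-s},\xi)$ are $-X$ and $Y$. This gives the first claim.
At $q=\xi$, the values of $q\frac d{dq}\{1\}V_s$ and $q\frac d{dq}\{1\}V_{N-s}$ are $sX+Y$ and $-(N-s)X+Y$. Their difference is $NX$.
\end{proof}

\subsection{The knots $C(a,b)$}
From now on $K=C(a,b)$. One twist region has $a$ half twists and the other has $-b$ half twists.
For $n\in\mathbb Z$ define the divided difference
$$
G_{n,k}=\sum_{l=0}^k\frac{\big((-1)^lq^{l(l+1)}\big)^n}{\prod_{0\le j\le k,\ j\ne l}(c_l-c_j)},\qquad c_l=q^{2l+1}+q^{-2l-1}.
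$$
Write $c=-2\cos\psi$ and $u=(\pi-\psi)/\hbar$.
At $q=\xi$, the node $c_l$ corresponds to $u=u_l=l+\frac12$, and there
$$
(-1)^l\xi^{l(l+1)}=C_N\,e^{i\psi^2/2\hbar},\qquad C_N=i\,e^{-\pi i(N+1/N)/4}.
$$
The function $e^{i\psi^2/2\hbar}$, $|\re\psi|<\pi$, is even, so it is a holomorphic function of $c\in\mathbb C\setminus[2,\infty)$.
Therefore, for $k\le N-1$ and $q=\xi$,
\begin{equation}\label{eq:cauchy}
G_{n,k}=\frac{C_N^{\,n}}{2\pi i}\oint\frac{e^{in\psi^2/2\hbar}\,dc}{\prod_{l=0}^k(c-c_l)},
\end{equation}
where the contour surrounds the nodes.
This also holds for nearby complex $N$. Hence $G_{n,k}$ is holomorphic at $q=\xi$, even when some nodes coincide there.

\begin{proposition}\label{prop:jones}
There is an even integer $f$ such that, for $1\le m\le N$, we have $\{1\}V_m(K)=q^{f(m^2-1)}\mathcal F(q^m,q)$, where
$$
\mathcal F(x,q)=\sum_{0\le k\le N-1}(-1)^k(\{k\}!)^2\,G_{a,k}\,G_{-b,k}\,P_k(x,q).
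$$
\end{proposition}
\begin{proof}
If $a$ and $b$ are even, $K$ is obtained by surgery on two components of the Borromean rings. Then the formula, with $f=0$, is Habiro's \cite[Sect.~14]{H}, with the twisting coefficients $\{k\}!\,G_{n,k}$ written in Masbaum's form \cite{Ma}.

In general, fuse the two strands of each twist region.
A half twist acts on the $(2l+1)$ dimensional summand by $\mu^{-1}(-1)^lq^{l(l+1)}$, where $\mu=(-1)^{m-1}q^{(m^2-1)/2}$ is the framing factor.
After the writhe correction, a region with $n$ half twists leaves the factor $1$ if its strands are antiparallel, and the factor $\mu^{-2n}$ if they are parallel.
Parallel strands occur only when one of $a,b$ is odd, and then only in the even region. Hence
$$
V_m(K)=q^{f(m^2-1)}\sum_{l,l'<m}\big((-1)^lq^{l(l+1)}\big)^a\big((-1)^{l'}q^{l'(l'+1)}\big)^{-b}B_{l,l'},
$$
where $f$ is even and $B_{l,l'}$ does not depend on $a,b$.
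By the Vandermonde determinant, the cases with even $a,b$ determine $B_{l,l'}$. So the formula holds in general.
\end{proof}

\subsection{The double sine function}
Let $S(z)=1/S_2(z+\frac12;1,N)$, where $S_2$ is the double sine function \cite{KK}. For $0\le\re z\le N$,
\begin{equation}\label{eq:Sint}
\log S(z)=\int_0^\infty\left(\frac{2z-N}{2Nr}-\frac{\sinh((2z-N)r)}{2\sinh r\,\sinh Nr}\right)\frac{dr}r .
\end{equation}
It is meromorphic, it is real on $\mathbb R$, and $S(\frac12)^2=1/N$. It satisfies
\begin{equation}\label{eq:Sfun}
\begin{gathered}
S(z+\tfrac12)=2\sin\frac{\pi z}N\,S(z-\tfrac12),\qquad S(z+N)=2\cos\pi z\,S(z),\\
S(z)\,S(N-z)=1.
\end{gathered}
\end{equation}
We use it only for $|\re z-N/2|\le 5N/4$. There its poles are $-\frac12-j$ and its zeros are $N+\frac12+j$, $j=0,1,\dots$, and they are all simple.

Let $L(t)=\int_\pi^t\log(2\sin\frac r2)\,dr$ on $\Pi=\mathbb C\setminus((-\infty,0]\cup[2\pi,\infty))$.
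Its real part extends continuously to $\mathbb C$, and
\begin{equation}\label{eq:L}
\begin{gathered}
\re L(\bar t)=\re L(t)=-\re L(2\pi-t),\\
\re L(t)+\re L(-t)=-\pi|\im t|.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:S}
Locally uniformly on $\Pi$, we have $S(t/\hbar)=e^{L(t)/\hbar}(1+o(1))$.
At distance at least $1/10$ from the zeros and poles,
$$
\log|S(z)|=\hbar^{-1}\re L(\hbar z)+O(1+\hbar|z|).
$$
The upper bound also holds near the zeros, and the lower bound also holds near the poles.
\end{lemma}
\begin{proof}
Replacing $\sinh r$ by $r$ in \eqref{eq:Sint} gives $L(\hbar z)/\hbar$.
The function $r^{-1}(r^{-1}-1/\sinh r)$ is integrable on $(0,\infty)$, and for $0\le\re z\le N$ we have $|\sinh((2z-N)r)/\sinh Nr|\le1+2|z|/N$.
This gives the second estimate in that strip. Dominated convergence gives the first estimate in its interior.
The second estimate extends by \eqref{eq:Sfun} and \eqref{eq:L}, and then the first extends by Vitali's theorem.
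\end{proof}

Put $h(\kappa)=S(\kappa)^2S(\kappa+\lambda)S(\kappa-\lambda)$. By \eqref{eq:Sfun}, at $q=\xi$,
\begin{align}
\mathcal F(\xi^\lambda,\xi)&=2iN\sin\pi\lambda\sum_{0\le k\le N-1}h(k+\tfrac12)\,G_{a,k}\,G_{-b,k},\label{eq:F}\\
\prod_{l=0}^k(c-c_l)&=2\cos\pi u\;S(k+1+u)\,S(k+1-u).\label{eq:D}
\end{align}

\subsection{The lower half of the sum}
Let $m$ be an integer with $(N+1)/2\le m\le N$. Put $k_0=\lfloor N/2\rfloor$ and
$$
Z=\sum_{k=k_0}^{m-1}h(k+\tfrac12)\,G_{a,k}\,G_{-b,k},\qquad\text{where }\lambda=N-m,\quad q=\xi .
$$

\begin{proposition}\label{prop:half}
Up to errors which are subexponential uniformly in $m$,
$$
\begin{aligned}
\{1\}V_m(K)\big|_{q=\xi}&=2iN\sin\pi(N-m)\;\xi^{f(m^2-1)}\,Z,\\
\gamma_m^{(N)}(K)&=-2\,\varepsilon_m\,(-1)^{N-m}N^2\,\xi^{f(m^2-1)}\,Z.
\end{aligned}
$$
\end{proposition}
\begin{proof}
We first show that the part $k<k_0$ of \eqref{eq:F} is subexponential, uniformly for complex $\lambda$ within distance $1/4$ of $[0,N/2]$.
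Differentiating \eqref{eq:D} at the nodes gives, for $k<k_0$,
$$
G_{n,k}=\sum_{l<k_0}\frac{\beta_{n,l}}{S(k+1+u_l)\,S(k+1-u_l)},\qquad|\beta_{n,l}|\le\frac2N.
$$
Here $\beta_{n,l}$ does not depend on $k$, and the terms with $l>k$ vanish.
So it is enough to bound $\sin\pi\lambda\sum_{k<k_0}T(k+\frac12)$ uniformly in $l,l'<k_0$, where
$$
T(\kappa)=\frac{h(\kappa)}{\prod_\pm S(\kappa+\frac12\pm u_l)\,S(\kappa+\frac12\pm u_{l'})}.
$$
This sum equals
$$
\frac i2\oint T(\kappa)\,\frac{\cos\pi(\kappa-\lambda)}{\cos\pi\kappa}\,d\kappa
$$
around the rectangle $0\le\re\kappa\le k_0$, $|\im\kappa|\le H/\hbar$.
There are no other poles, because $2\cos\pi(\kappa-\lambda)\,S(\kappa-\lambda)=S(\kappa-\lambda+N)$.

Put $\theta=\hbar\kappa$ and $E(\phi)=\re\big(L(\theta+\phi)+L(\theta-\phi)\big)$.
By Lemma \ref{lem:S}, $\hbar$ times the logarithm of the modulus of the integrand is at most
$$
E(0)+E(\hbar\re\lambda)-E(\hbar u_l)-E(\hbar u_{l'})+o(1).
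$$
By \eqref{eq:L}, for real $\phi$ we have $E(\phi)=0$ on $\re\theta=\pi$ and $E(\phi)=-\pi|\im\theta|$ on $\re\theta=0$.
So the bound is $o(1)$ on the vertical sides.
Along the horizontal sides the derivative of the four-term sum is $O(e^{-H})$.
Since $H$ is arbitrary, the claim follows.
By Cauchy's estimate, the $\lambda$-derivative of this part is also subexponential.

For $\lambda=N-m$ and $k\ge k_0$, the value $h(k+\frac12)$ is finite, and it vanishes if $k\ge m$.
Since $\mathcal F(\xi^m,\xi)=\mathcal F(\xi^{N-m},\xi)$, the first formula follows.

Now let $N$ be an integer. Since $f$ is even, \eqref{eq:diff} and Proposition \ref{prop:jones} give
$$
\gamma_m^{(N)}=\varepsilon_m\,\xi^{f(m^2-1)}\Big(-\frac N{\pi i}\,\partial_\lambda+f\,(2m-N)\Big)\mathcal F(\xi^\lambda,\xi)\Big|_{\lambda=N-m}.
$$
In the part $k\ge k_0$, only the derivative of $\sin\pi\lambda$ survives. This gives the second formula.
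\end{proof}

\section{Asymptotics of a twist region}
\subsection{Two interpolations}
Let $n\ge2$. We use the variables
$$
w=\hbar\kappa-\pi,\qquad\psi=x-iy,\qquad t=\tan\frac\psi2,\qquad\tau=\tan\frac w2,
$$
and the half-strip $Q=\{\psi:0<x<\pi,\ y>0\}$.
For $N/2-1\le\re\kappa\le N-\frac14$, define
\begin{equation}\label{eq:I}
I_n(\kappa)=\int_\pi^{-i\infty}e^{in\psi^2/2\hbar}\;\frac{(1-e^{2\pi inu})\sin\psi}{2\cos\pi u}\;
\frac{S\big(\frac{\psi-w}\hbar-\frac12\big)}{S\big(\frac{\psi+w}\hbar+\frac12\big)}\,d\psi .
\end{equation}
The path lies in $\overline Q$. It meets the real axis only at $\pi$, non-tangentially, and it ends along the imaginary axis.
It passes below the poles $\psi=w-j\hbar$, $j\ge0$.
Let $J_n(\kappa)$ be the same integral with the additional factor
$$
\frac{1-e^{2\pi i(\kappa+u-N)}}{1+e^{2\pi i(u-N)}}.
$$
This factor cancels those poles, and it equals $1$ for $\kappa\in\frac12+\mathbb Z$.
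The functions $I_n$ and $J_n$ are holomorphic in $\kappa$, and
\begin{equation}\label{eq:GI}
G_{n,k}=\frac i\pi\,C_N^{\,n}\,I_n(k+\tfrac12)=\frac i\pi\,C_N^{\,n}\,J_n(k+\tfrac12),\qquad G_{-n,k}=\overline{G_{n,k}}.
\end{equation}
Indeed, take the contour of \eqref{eq:cauchy} through $c=2$. With reversed orientation, it becomes a path from $\psi=\pi$ to $-i\infty$ followed by a path from $-i\infty$ to $-\pi$.
The Gaussian is bounded for $x\le0\le y$, so the second path may start at $-2\pi-i\infty$ instead.
Translating it by $2\pi$ multiplies the Gaussian by $e^{2\pi inu}$. Then \eqref{eq:D} and \eqref{eq:Sfun} give \eqref{eq:GI}.

Put
$$
U(w,\psi)=\frac{in}2\psi^2-i\pi\psi+L(\psi-w)-L(\psi+w).
$$
By Lemma \ref{lem:S}, the integrand of $I_n$ is at most $\exp\big(\hbar^{-1}\re U+O(\log N+y)\big)$ on the path.
The same bound holds for $J_n$, with $\re U$ replaced by
\begin{equation}\label{eq:Ut}
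\widetilde U(w,\psi)=nxy-2\pi y-\pi\im w-\re\big(L(w-\psi)+L(w+\psi)\big).
\end{equation}
Near $\psi=\pi$, the new denominator is controlled by the factor $1-e^{2\pi inu}$.
For $0\le\re w\le\pi$ and $\im w\ge0$ we have
\begin{equation}\label{eq:refl}
\widetilde U(w,\psi)=\re U(w,\psi),\qquad\widetilde U(\bar w,\psi)\le\re U(w,\psi)+2\pi\im w .
\end{equation}
The equality follows from \eqref{eq:L}.
In the inequality, the right side minus the left side vanishes at $x=0$, and its $x$-derivative is
$$
\log\left|\frac{(t-\tau)(t+\bar\tau)}{(t-\bar\tau)(t+\tau)}\right|\ge0,
$$
because $\im t\le0\le\im\tau$.

Finally, write $\ell+i\vartheta=L'(\psi+w)-L'(\psi-w)$. This is a logarithm of $(t+\tau)/(t-\tau)$, and
\begin{equation}\label{eq:grad}
\partial_x\re U=ny-\ell,\qquad\partial_y\re U=nx-\pi-\vartheta .
\end{equation}

\subsection{The critical point}
Put
$$
R_n(\psi)=\tan\frac\psi2\,\cot\frac{n\psi}2,\qquad\eta_n(\psi)=\frac{\sin(n\psi/2)}{\sin(\psi/2)},\qquad\zeta=i\tan\frac w2 .
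$$
The map $w\mapsto\zeta$ sends the strip $0<\re w<\pi$ onto the upper half plane, and the upper half of the strip onto the second quadrant.
The equation $\exp(\partial_\psi U)=1$ reads $R_n(\psi)=\zeta$. It implies
\begin{equation}\label{eq:eta}
\eta_n(\psi)^{-2}=\frac{\sin\frac{\psi-w}2\,\sin\frac{\psi+w}2}{\cos^2\frac w2}=\frac{t^2-\tau^2}{1+t^2}.
\end{equation}
On $Q$, the sign of $\im R_n$ is that of $\sin x\sinh ny-\sin nx\sinh y$, which is positive.
So the equation defines a holomorphic map $\psi\mapsto w$ from $Q$ to the strip.

The function $\eta_n'/\eta_n=\frac12\sum_{j=1}^{n-1}\cot(\frac\psi2-\frac{\pi j}n)$ has positive imaginary part on $Q$.
Hence $\arg\eta_n$ increases with $x$.
It is $0$ at $x=0$, less than $\pi/2$ at $x=\pi/n$, and at least $\pi/2$ at $x=2\pi/n$.
Let
$$
E_n=\{\psi\in Q:0<\arg\eta_n(\psi)<\pi/2\}.
$$
This domain is bounded by the ray $x=0$, the segment $[0,2\pi/n]$ and a curve on which $\arg\eta_n=\pi/2$.

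\begin{lemma}\label{lem:conf}
The map $\psi\mapsto w$ sends $E_n$ conformally onto a domain $\Omega_n$.
For $n=2$ it is the whole strip.
For $n\ge3$ it is the strip with the part on or below a curve $\Lambda_n$ removed. This curve starts at $w=\pi$, goes to infinity in $\im w<0$, and is a graph over an interval of the real axis.
The inverse map $\psi_n(w)$ satisfies $\psi_n(w)-w\notin(-\infty,0]$ and $\partial_\psi U(w,\psi_n(w))=0$.
\end{lemma}
\begin{proof}
As $\psi$ goes from $-i\infty$ through $0$ to $2\pi/n$ along the boundary, $R_n$ decreases from $1$ to $-\infty$.
For $n=2$ the remaining boundary curve is $x=\pi$, and $R_2$ maps it bijectively onto $(1,\infty)$.

Let $n\ge3$. On the remaining curve, \eqref{eq:eta} gives
$$
\cos\frac w2=\nu\cos\frac\psi2,\quad\nu=(1+|\eta_n|^{-2})^{-1/2},\qquad\tau^2=t^2+(1+t^2)|\eta_n|^{-2}.
$$
Thus $\im w<0$, and $t/\tau$ is in the fourth quadrant.
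Since $\pi<nx<2\pi$ there, $\eta_n'/\eta_n=\frac n2\cot\frac{n\psi}2-\frac12\cot\frac\psi2$ is in the second quadrant.
So, as $|\eta_n|$ increases along the curve, $d\psi$ is in the third quadrant, and
$$
dw=\frac t\tau\,d\psi-\frac2\tau\,d\log\nu
$$
has negative real part.
Hence the image $\Lambda_n$ of the curve is a graph.
In both cases $R_n$ is injective on the boundary of $E_n$, and the argument principle shows that it is conformal.

Suppose that $\psi\in E_n$ and that $\psi-w$ is real and negative. By \eqref{eq:eta},
$$
\eta_n^{-2}=\sin\frac{\psi-w}2\cdot(t+\tau)\cdot\frac{\cos(\psi/2)}{\cos(w/2)}.
$$
The first factor is negative and the other two are in the fourth quadrant.
So $\im\eta_n^{-2}>0$, contrary to $\psi\in E_n$.
Also $\psi\ne w$ by \eqref{eq:eta}.
Hence $\partial_\psi U(w,\psi_n(w))$ is continuous on $\Omega_n$ with values in $2\pi i\mathbb Z$.
It tends to $0$ as $w\to0$, where $\psi_n\to\pi/n$.
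\end{proof}

For $n=2$ we let $\Lambda_2$ be the ray $\re w=\pi$, $\im w\le0$.
Write $\eta_n[w]=\eta_n(\psi_n(w))$ and $W_n(w)=U(w,\psi_n(w))$. By \eqref{eq:eta},
\begin{equation}\label{eq:W}
W_n'(w)=2\log\eta_n[w]-2\log\Big(2\cos\frac w2\Big).
\end{equation}
The function $\re W_n$ is continuous on $\overline{\Omega_n}$, and it vanishes on $i\mathbb R$ and at $\pi$.
Since $\arg\eta_n>0$, integrating \eqref{eq:W} along the vertical segment from $\bar w$ to $w$ gives
\begin{equation}\label{eq:Wrefl}
\re W_n(w)<\re W_n(\bar w)\qquad(\im w>0,\ \bar w\in\Omega_n).
\end{equation}

\begin{lemma}\label{lem:mono}
If $a>b$ and $0<w<\pi$, then $\arg\eta_a[w]>\arg\eta_b[w]$.
\end{lemma}
\begin{proof}
Let $n\in[b,a]$ be real. On the convex set $Q$,
$$
\partial_\psi^2U=in+\frac{\sin w}{\cos w-\cos\psi}
$$
has positive imaginary part. So $U$ has at most one critical point in $Q$, and it is nondegenerate.

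Since $0<\vartheta<\pi$ on $Q$, such a point has $nx>\pi$.
It also has $y<x$. Otherwise $|\arg t|\ge\pi/4$, and we would get $\pi<ny=\ell\le\log\cot\frac\pi8$.
By \eqref{eq:grad} it cannot approach the real side or the right side of $Q$.
Hence $\psi_b(w)$ continues smoothly in $n$ to $\psi_a(w)$.

Along this path, $\frac d{dn}\log(\cos w-\cos\psi)=-1/z$, where
$$
z=n\cos^2\frac w2\cdot\frac{\tan(\psi/2)}\psi-n\sin^2\frac w2\cdot\frac{\cot(\psi/2)}\psi-\frac{i\sin w}{\psi\sin\psi}.
$$
The first two terms have negative imaginary part, by their partial fraction expansions in $\psi^2$.
So does the third, since $y<x$ implies $\re(\psi\sin\psi)=x\sin x\cosh y-y\cos x\sinh y>0$.
Hence $\arg(\cos w-\cos\psi)=-2\arg\eta_n$ decreases with $n$.
\end{proof}

\subsection{Paths of integration}
\begin{lemma}\label{lem:pass}
Let $\Psi$ be continuous on a closed topological disk $D$, and harmonic and nonconstant in its interior.
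Let $z_0$ be an interior critical point.
Then different descending sectors at $z_0$ lie in different components of $\{z\in D:\Psi(z)<\Psi(z_0)\}$.
Each of these components contains a point of $\partial D$ at which $\Psi$ has a local minimum on $D$.
\end{lemma}
\begin{proof}
If two sectors lie in one component, there is a simple closed curve through $z_0$ on which $\Psi\le\Psi(z_0)$ and which encloses an ascending sector.
This contradicts the maximum principle.
The minimum of $\Psi$ on the closure of a component is attained in the component. It is a local minimum on $D$, so it lies on $\partial D$.
\end{proof}

\begin{lemma}\label{lem:inner}
For $w\in\Omega_n$, the critical point $\psi_n(w)$ is nondegenerate.
There is a path as in \eqref{eq:I}, disjoint from the ray $w+(-\infty,0]$, on which $\re U$ has its only maximum at $\psi_n(w)$ and which passes there from one descending sector to the other.
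\end{lemma}
\begin{proof}
Let $D$ be the rectangle $0\le x\le\pi$, $0\le y\le Y$, with $Y$ large. If $\im w<0$, cut it along the ray.
We use \eqref{eq:grad} to find the local minima of $\re U$ on $D$.

On the side $y=0$ we have $\ell>0$, so $\re U$ decreases toward $\pi$.
On the side $y=Y$ it decreases toward $-iY$.

On the vertical sides, $(t+\tau)/(t-\tau)$ has positive imaginary part.
So $0<\vartheta<\pi$ there, except on the part of $x=0$ between the cut and $\psi=0$, where $-2\pi<\vartheta<-\pi$.
Thus $\re U$ decreases toward $\pi$ on $x=\pi$.
On $x=0$ it decreases toward $-iY$, except on that part, where it decreases toward $0$.

On both faces of the cut, with $w_1=\re w>x$,
$$
2\,\partial_x^2\re U=-\cot\frac{w_1-x}2-\frac{\sin(w_1+x)}{\cosh2y-\cos(w_1+x)}<0 .
$$
This is clear if $w_1+x\le\pi$. Otherwise the expression is at most $-\cot\frac{w_1-x}2-\cot\frac{w_1+x}2$, which is negative.
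From the tip $\psi=w$ the function decreases to the right, since $\ell\to+\infty$ there.

So the only local minima are $\pi$ and $-iY$.
By Lemma \ref{lem:pass} there are exactly two descending sectors, one joined to each of these points.
The joining arcs can be taken in the interior of $D$ except for their ends.
Beyond $-iY$, $\re U$ keeps decreasing along the imaginary axis, at a rate of at least $\pi$.
\end{proof}

\begin{proposition}\label{prop:est}
Let $w_*\in\Omega_n\cup i\mathbb R\cup\{\pi\}$ and $\delta>0$.
For $w$ near $w_*$ and large $N$,
$$
|I_n(\kappa)|\le e^{(\re W_n(w_*)+\delta)/\hbar}.
$$
If $\im w_*\ge0$, the same bound holds for $|J_n(\kappa)|$ and for $e^{-2\pi\im\kappa}|J_n(\bar\kappa)|$.
If $w_*\in\Omega_n$, then uniformly near $w_*$,
$$
I_n(\kappa)=e^{\pi iN/2}\,\hbar^{1/2}\,e^{W_n(w)/\hbar}\big(A_n(w)+o(1)\big),
$$
where $A_n$ is holomorphic and has no zeros.
If moreover $\im w_*\ge0$, the same formula holds for $J_n(\kappa)$.
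\end{proposition}
\begin{proof}
For $w_*\in\Omega_n$, use the path of Lemma \ref{lem:inner}, Lemma \ref{lem:S} and the saddle point method.
The amplitude $A_n$ is a nonzero constant times the value of
$\sin\psi\,\big((\cos w-\cos\psi)\,\partial_\psi^2U\big)^{-1/2}$ at $\psi_n(w)$.

For $w_*\in i\mathbb R\cup\{\pi\}$, \eqref{eq:L} shows that $\re U\le0=\re W_n(w_*)$ on $[0,\pi]$ and on the ray $x=0$.
Push this path slightly into $Q$, starting vertically at $\pi$.
It is then admissible for all nearby $w$, and the bound follows from the continuity of $\re U$.

For $J_n$, use the same paths together with \eqref{eq:refl}.
If $\im w_*\ge0$, the additional factor tends to $1$ near the saddle point.
\end{proof}

\section{The potential function}
\subsection{Boundary behavior}
For $0\le\alpha\le\pi$, put
$$
F_\alpha(w)=2L(\pi+w)+L(\pi+w+\alpha)+L(\pi+w-\alpha)+W_a(w)+\overline{W_b(\bar w)}
$$
on the domain $\mathcal D=\{w:\im w>0,\ \bar w\in\Omega_b\}$.
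Its real part is continuous on $\overline{\mathcal D}$. By \eqref{eq:W},
\begin{align}
F_\alpha'(w)&=2\log\eta_a[w]+2\,\overline{\log\eta_b[\bar w]}+\log\Big(\cos^2\frac\alpha2+\zeta^2\sin^2\frac\alpha2\Big),\label{eq:Fw}\\
\partial_\alpha F_\alpha(w)&=\log\frac{\cos\frac{w+\alpha}2}{\cos\frac{w-\alpha}2},\qquad\text{and so}\quad\partial_\alpha\re F_\alpha\le0.\label{eq:Fa}
\end{align}
The last logarithm in \eqref{eq:Fw} has imaginary part in $[-\pi,0]$.

We call the ray $i[0,\infty)$ the \emph{wall}, the segment $[\pi-\alpha,\pi]$ the \emph{slit}, and the complex conjugate of $\Lambda_b$ the \emph{outer curve}.
From \eqref{eq:Fw}, the definition of $E_n$ and Lemma \ref{lem:mono}, we get the following.
\begin{enumerate}
\item[(B1)] On the wall, $\re F_\alpha=0$ and $\im F_\alpha'=0$.
\item[(B2)] On $(0,\pi-\alpha)$, $\im F_\alpha'>0$ if $a>b$, and $\im F_\alpha'=0$ if $a=b$.
\item[(B3)] On the slit and on the outer curve, apart from their ends, $\im F_\alpha'<0$.
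\item[(B4)] There is $H$, independent of $\alpha$, such that $\re F_\alpha'>0$ for $\im w\ge H$.
\end{enumerate}
For (B4), note that $\zeta\to-1$ as $\im w\to\infty$. Then $\eta_b[\bar w]\to\infty$, while the other two terms have finite limits.

If $a=b$, the bounded harmonic function $\im F_\alpha'$ is negative on $\mathcal D$ by (B1)--(B3). By Hopf's lemma,
\begin{equation}\label{eq:concave}
F_\alpha''<0\quad\text{on }(0,\pi-\alpha)\qquad(a=b).
\end{equation}

\subsection{Representations of the knot group}
We assume that $b$ is even. Otherwise one exchanges the roles of $(a,\psi,\zeta)$ and $(b,\psi',-\zeta)$; the equations \eqref{eq:curve} below are symmetric under this exchange.

The knot group is $\langle A,B\mid g^{-b/2}A=Bg^{-b/2}\rangle$ \cite{HS}, where
$$
g=\begin{cases}(BA^{-1})^j(B^{-1}A)^j&(a=2j),\\ (BA^{-1})^jBA\,(B^{-1}A)^j&(a=2j+1).\end{cases}
$$
The elements $A,B$ are meridians, and $AB^{-1}$ and $g$ encircle the two twist regions.
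Up to a power of $A$, the longitude is the reverse of the word $g^{-b/2}$ followed by $g^{-b/2}$.
With $M=e^{i\alpha/2}$, a nonabelian representation has the form
$$
A=\begin{pmatrix}M&1\\0&M^{-1}\end{pmatrix},\qquad B=\begin{pmatrix}M&0\\2+2\cos\psi&M^{-1}\end{pmatrix}.
$$
Then $\tr AB^{-1}=-2\cos\psi$. Write $\tr g=-2\cos\psi'$, $R_a=R_a(\psi)$ and $\eta_a=\eta_a(\psi)$.
Computing the powers by the Cayley--Hamilton theorem, we find for both parities of $a$ that
$$
\begin{gathered}
\cos^2\frac{\psi'}2=\Big(\sin^2\frac\psi2-\cos^2\frac\alpha2\Big)\eta_a^2,\qquad g_{21}=(2+2\cos\psi)\,g_{12},\\
g_{12}=\Big(\cos\frac\alpha2+iR_a\sin\frac\alpha2\Big)\eta_a^2,\\
g_{11}-(M-M^{-1})\,g_{12}=1-2\,(1-R_a)\cos^2\frac{\psi'}2 .
\end{gathered}
$$
For $X=g^{-b/2}$, the relation $XA=BX$ is therefore the vanishing of
$$
X_{11}-(M-M^{-1})X_{12}=\pm\cos\frac{\psi'}2\;\eta_b(\psi')\,\big(R_a(\psi)+R_b(\psi')\big).
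$$
Consider the points with $0<\re\psi<2\pi/a$ and $0<\re\psi'<2\pi/b$.
Near them, the curve of characters is given by
\begin{equation}\label{eq:curve}
\begin{gathered}
R_a(\psi)=\zeta=-R_b(\psi'),\\
\cos^2\frac\alpha2=\mathcal T(\zeta):=\sin^2\frac\psi2\,\sin^2\frac{\psi'}2-\zeta^2\cos^2\frac\psi2\,\cos^2\frac{\psi'}2 .
\end{gathered}
\end{equation}
We use the branch $\psi=\psi_a(w)$, $\psi'=\overline{\psi_b(\bar w)}$, and its continuation across the real interval $-1/b<\zeta<1/a$, where $\psi$ and $\psi'$ are real.
On this branch $R_a'$ and $R_b'$ do not vanish. So the curve is smooth there, and $\zeta$ is a local coordinate.
By \eqref{eq:eta} and \eqref{eq:Fw},
\begin{equation}\label{eq:equiv}
\mathcal T(\zeta)=\cos^2\frac\alpha2\quad\Longleftrightarrow\quad\exp F_\alpha'(w)=1.
\end{equation}

Up to a power of $M$, the longitude has the eigenvalue
\begin{equation}\label{eq:long}
-\frac{X_{12}(M)}{X_{12}(M^{-1})}=-\frac{g_{12}(M)}{g_{12}(M^{-1})}=-\frac{\cos\frac{w+\alpha}2}{\cos\frac{w-\alpha}2}=-\exp\partial_\alpha F_\alpha(w).
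\end{equation}
Here the first expression is the usual one for two-bridge knots (cf.\ \cite{HS}, \cite{T}).

\subsection{The geometric critical point}
We use the following facts about hyperbolic two-bridge knots \cite{P}, \cite{PW}, \cite{Ko}.
The holonomy character of $M_\alpha$ is continuous for $0\le\alpha<\alpha_K$.
For $\alpha_K<\alpha\le\pi$, the spherical holonomy is a pair of $SU(2)$ representations with continuous characters.
As $\alpha\to\alpha_K$, all three characters converge to the character of the rotational part of the Euclidean holonomy, and the hyperbolic volume tends to $0$.
The Schl\"afli formula says that $-2\frac d{d\alpha}\Vol(M_\alpha)$ is the length of the singular geodesic.

\begin{proposition}\label{prop:geom}
For $0\le\alpha<\alpha_K$ there is a point $w_\alpha$, continuous in $\alpha$, such that
$$
F_\alpha'(w_\alpha)=0,\qquad\re F_\alpha(w_\alpha)=\Vol(M_\alpha).
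$$
It lies in $\mathcal D$ if $a>b$, and in $(0,\pi-\alpha)$ if $a=b$.
It corresponds to the holonomy of $M_\alpha$ or to its complex conjugate.
\end{proposition}
\begin{proof}
Put $p=ab+1$.
On the interval $-1/b<\zeta<1/a$, the equation $\mathcal T=0$ means $\zeta=\pm\tan\frac\psi2\tan\frac{\psi'}2$.
By \eqref{eq:curve}, this is the linear system $a\psi\pm\psi'=\pi$, $b\psi'\mp\psi=\pi$.
So $\mathcal T$ has exactly two zeros $\zeta_-<0<\zeta_+$ on the interval, and they have
$$
\psi=\frac{\pi(b\mp1)}p .
$$
The function $\mathcal T$ is positive at $0$ and negative near both ends of the interval.

These two points give the spherical holonomy of $M_\pi$.
To see this, pass to the double branched cover, which is a lens space of order $p$.
The loops $AB^{-1}$ and $g$ represent the cores of its two Heegaard solid tori.
The first acts on $\mathbb C^2$ by $(e^{2\pi i/p},e^{2\pi ir/p})$ for some $r$, and the second acts on the second coordinate by $e^{\pm2\pi i/p}$.
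Since $g=(AB^{-1})^{-a}$ modulo $A^2=B^2=1$, we get $ar\equiv\pm1$, so $r\equiv\pm b\pmod p$.
In the two $SU(2)$ factors, $AB^{-1}$ therefore has the traces $2\cos(\pi(b\pm1)/p)$ up to sign.
Since $p$ is odd, this determines the two binary dihedral characters.

As $\alpha$ decreases from $\pi$, the two spherical characters are real points of the curve \eqref{eq:curve} with $\mathcal T=\cos^2\frac\alpha2>0$.
So they move in $[\zeta_-,\zeta_+]$, injectively and hence monotonically, until they meet at a point $\zeta_K$ when $\alpha=\alpha_K$.
Thus $\mathcal T$ increases on $[\zeta_-,\zeta_K]$ and decreases on $[\zeta_K,\zeta_+]$.
At $\zeta=0$ we have $\psi=\pi/a$, $\psi'=\pi/b$ and
$$
\frac{\mathcal T'(0)}{\mathcal T(0)}=\frac2b\cot^2\frac\pi{2b}-\frac2a\cot^2\frac\pi{2a}.
$$
If $a>b$, this is negative, so $\zeta_K<0$. If $a=b$, then $\mathcal T$ is even, so $\zeta_K=0$.

For $\alpha$ slightly less than $\alpha_K$, the hyperbolic character has a coordinate $\zeta$ near $\zeta_K$.
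This coordinate is not real, because \eqref{eq:long} has modulus $1$ for real $\zeta$.
After complex conjugation we may assume that $\im\zeta>0$. Let $w_\alpha$ be the corresponding point.
It is near the wall, so (B1) and \eqref{eq:equiv} give $F_\alpha'(w_\alpha)=0$.
If $a>b$, it lies in $\mathcal D$.
If $a=b$, it is real, since $\im F_\alpha'\ne0$ on $\mathcal D$ and on its mirror image.

Now decrease $\alpha$. Since $\zeta$ is a local coordinate, it is an open condition on $\alpha$ that the hyperbolic character is given by such a critical point.
As long as this condition holds, \eqref{eq:Fa} and \eqref{eq:long} show that $-2\frac d{d\alpha}\re F_\alpha(w_\alpha)$ is the length of the singular geodesic.
(The point $w_\alpha$ is a smooth function of $\alpha$ outside a discrete set, by \eqref{eq:equiv}.)
Both $\re F_\alpha(w_\alpha)$ and $\Vol(M_\alpha)$ tend to $0$ as $\alpha\to\alpha_K$. So they are equal.

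The condition is also closed.
The point $w_\alpha$ cannot approach the wall, because $\Vol(M_\alpha)>0$.
It cannot approach $\pi-\alpha$, where $\re F_\alpha'\to-\infty$.
This settles the case $a=b$.
If $a>b$, then also $\re F_\alpha'\to-\infty$ at $w=\pi$, since there $\eta_b\to0$ and $\zeta\eta_a$ is bounded.
The rest of $\partial\mathcal D$ and infinity are excluded by (B2)--(B4).
\end{proof}

\begin{lemma}\label{lem:outer}
Let $a>b$ and $0\le\alpha<\alpha_K$. Then $w_\alpha$ is nondegenerate.
There is a path from the wall to the slit, lying in $\mathcal D$ except for its ends, on which $\re F_\alpha$ has its only maximum at $w_\alpha$ and which passes there from one descending sector to the other.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:pass} to $\re F_\alpha$ on $D=\overline{\mathcal D}\cap\{\im w\le H\}$.
By (B2)--(B4), the function decreases upward from $(0,\pi-\alpha)$, downward from the outer curve, and leftward along the top side.
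These directions stay in $D$ by Lemma \ref{lem:conf}.
So all local minima lie on the wall or on the slit.
Hence the component of each descending sector meets the wall or the slit.

At most one of these components meets the wall, since the wall is connected and $\re F_\alpha=0<\Vol(M_\alpha)$ on it.

Suppose that two of them meet the slit.
Then two arcs from $w_\alpha$ and a segment of the slit bound a region which contains an ascending sector.
The maximum of $\re F_\alpha$ on this region exceeds $\Vol(M_\alpha)$, so it is attained inside that segment.
This is impossible, since $\re F_\alpha$ increases upward from the slit by (B3).

Hence there are exactly two descending sectors. One is joined to the wall and the other to the slit.
\end{proof}

\section{Relation to the hyperbolic volume}
\subsection{The asymptotic formula}
For $0\le\alpha<\alpha_K$, put
$$
\Phi(\alpha)=F_\alpha(w_\alpha)-\frac{i\pi^2}2(a-b).
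$$
By Proposition \ref{prop:geom}, $\re\Phi(\alpha)=\Vol(M_\alpha)$.

\begin{theorem}\label{th:main}
Let $K=C(a,b)$, where $a\ge b\ge2$ and $ab$ is even.
Let $N\to\infty$, and let $m$ be integers with $(N+1)/2\le m\le N$ such that $\alpha_N=2\pi(1-m/N)$ tends to $\alpha$.
\begin{enumerate}
\item[(i)] If $\alpha<\alpha_K$, there is a number $\mathcal A(\alpha)\ne0$ such that, for integers $N$,
$$
\gamma_m^{(N)}(K)=\varepsilon_m\,(-1)^{N-m}\,\xi^{fm^2}\,N^{3/2}\,e^{N\Phi(\alpha_N)/2\pi}\big(\mathcal A(\alpha)+o(1)\big).
$$
For real $N$ with $\log|\sin\pi N|=o(N)$, we have at $q=\xi$
$$
\{1\}V_m(K)=-i\sin\pi(N-m)\;\xi^{fm^2}\,N^{1/2}\,e^{N\Phi(\alpha_N)/2\pi}\big(\mathcal A(\alpha)+o(1)\big).
$$
\item[(ii)] If $\alpha\ge\alpha_K$, then $\gamma_m^{(N)}(K)$ and $V_m(K)|_{q=\xi}$ are subexponential.
\end{enumerate}
\end{theorem}

Together with Proposition \ref{prop:sym}, which covers $s_N\le N/2$, this gives the theorem of the introduction.

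\begin{remark}\label{rem:cs}
By \eqref{eq:long}, $-\exp\Phi'(\alpha)$ is the eigenvalue of a longitude under the holonomy of $M_\alpha$, for a suitable orientation.
So $\im\Phi$ satisfies the Schl\"afli formula for the Chern--Simons invariant \cite{HLM}.
It agrees with that invariant up to an additive constant and the choices of longitude and logarithm in its definition.
\end{remark}

\begin{remark}
For half-integers $N=r/2$, the second formula in (i) gives the cone manifold volume from the colored Jones invariant at $q^2=e^{4\pi i/r}$, for colors below $r/2$.
This is the limit studied for the figure-eight knot in \cite{WY} and \cite{Ka}.
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}
Let $\lambda=N-m$, so that $\hbar\lambda=\alpha_N$, and put
$$
\varphi(\kappa)=h(\kappa)\,J_a(\kappa)\,\overline{I_b(\bar\kappa)},\qquad Z_0=\sum_{k=k_0}^{m-1}\varphi(k+\tfrac12).
$$
By \eqref{eq:GI}, $Z=\pi^{-2}C_N^{\,a-b}Z_0$.
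In view of Proposition \ref{prop:half}, it is enough to prove that
\begin{equation}\label{eq:goal}
Z_0=\hbar^{1/2}\exp\big(F_{\alpha_N}(w_{\alpha_N})/\hbar\big)\,\big(\mathcal A_0(\alpha)+o(1)\big),\qquad\mathcal A_0(\alpha)\ne0,
\end{equation}
for $\alpha<\alpha_K$, and that $Z_0$ is subexponential for $\alpha\ge\alpha_K$.
If $\alpha<\alpha_K$, then Lemma \ref{lem:S} and Proposition \ref{prop:est} give, near $w_\alpha$,
\begin{equation}\label{eq:local}
\varphi(\kappa)=\hbar\,e^{F_{\alpha_N}(w)/\hbar}\big(A_a(w)\,\overline{A_b(\bar w)}+o(1)\big).
\end{equation}

We first write $Z_0$ as an integral.
Take a path in the $w$-plane which starts at $0$, runs up the wall, and then runs through $\mathcal D$ to a point of the slit.
Let $\Gamma$ be the corresponding path in the $\kappa$-plane.
We move its ends by $o(N)$ so that it starts at $\kappa=k_0$, ends in $[m-\frac14,N-\frac14]$, and meets the real axis at right angles.
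By \eqref{eq:Sfun},
\begin{equation}\label{eq:kernel}
\frac{S(\kappa+\lambda)}{1+e^{2\pi i\kappa}}=(-1)^m\,e^{-\pi i\kappa}\,S(\kappa-m).
\end{equation}
So the only poles of $\varphi(\kappa)/(1+e^{2\pi i\kappa})$ between $\Gamma$ and its complex conjugate $\overline\Gamma$ are the points $k+\frac12$ with $k_0\le k<m$. Hence
\begin{equation}\label{eq:contour}
Z_0=\int_\Gamma\frac{\varphi(\kappa)\,d\kappa}{1+e^{2\pi i\kappa}}-\int_{\overline\Gamma}\frac{\varphi(\kappa)\,d\kappa}{1+e^{2\pi i\kappa}}.
\end{equation}
By Lemma \ref{lem:S}, \eqref{eq:kernel} and Proposition \ref{prop:est}, the integrand at a point $w$ of $\Gamma$ is at most
\begin{equation}\label{eq:up}
\exp\big((\re F_\alpha(w)+o(1))/\hbar\big).
\end{equation}
At the conjugate point, the denominator contributes the factor $e^{-2\pi\im w/\hbar}$.
This is exactly the factor needed for $J_a$ in Proposition \ref{prop:est}.
So the integrand there is at most
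\begin{equation}\label{eq:down}
\exp\big((\re F_\alpha(w)+\re W_b(w)-\re W_b(\bar w)+o(1))/\hbar\big).
\end{equation}
By \eqref{eq:Wrefl}, the rate in \eqref{eq:down} is at most that in \eqref{eq:up}, and it is strictly smaller for $w\in\mathcal D$.

Suppose that $\alpha<\alpha_K$ and $a>b$. Use the path of Lemma \ref{lem:outer}.
The second integral in \eqref{eq:contour}, and the part of the first integral away from $w_\alpha$, are exponentially smaller than $e^{\Vol(M_\alpha)/\hbar}$.
Near $w_\alpha$ we move the path through the nondegenerate critical point $w_{\alpha_N}$.
Since $d\kappa=dw/\hbar$, the saddle point method and \eqref{eq:local} give \eqref{eq:goal} with
$$
\mathcal A_0(\alpha)=A_a(w_\alpha)\,\overline{A_b(\bar w_\alpha)}\,\sqrt{-2\pi/F_\alpha''(w_\alpha)} .
$$

Suppose that $\alpha<\alpha_K$ and $a=b$. We estimate the sum directly.
By Proposition \ref{prop:est}, its terms obey the bound \eqref{eq:up}.
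By \eqref{eq:concave}, $F_\alpha$ has its only maximum on $[0,\pi-\alpha]$ at $w_\alpha$, and this maximum is nondegenerate.
Laplace's method and \eqref{eq:local} give \eqref{eq:goal} with the same constant. This proves (i).

Finally, suppose that $\alpha\ge\alpha_K$, and let $\delta>0$.
Choose $\beta<\alpha_K$ with $\Vol(M_\beta)<\delta$.
There is a path in $\mathcal D$ from the wall to $[\pi-\beta,\pi]$ on which $\re F_\beta<\delta$.
For $a>b$ it is the path of Lemma \ref{lem:outer}. For $a=b$ it is the segment $[0,\pi-\beta]$ pushed slightly into $\mathcal D$.
This path ends on the slit for $\alpha$, and $\re F_\alpha\le\re F_\beta$ by \eqref{eq:Fa}.
So \eqref{eq:contour}, \eqref{eq:up} and \eqref{eq:down} give $Z_0=O(e^{\delta/\hbar})$.
Since $\delta$ is arbitrary, this proves (ii). \qed

\end{document}
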